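\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mi}[1]{\boldsymbol{\underline{#1}}}
\newcommand{\ml}{\mi{\ell}}
\newcommand{\mb}{\mi{\beta}}
\newcommand{\md}{\mi{\delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
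\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title{Locally private density estimation in the adversarial framework:\\ arbitrary anisotropy and every privacy level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a density in an anisotropic Sobolev ball under $\alpha$-local differential privacy, when the discriminators defining the loss form another anisotropic Sobolev ball. The two smoothness vectors are arbitrary, $\alpha$ is any positive number, full interaction is allowed, and the logarithmic factors are sharp. This answers a question of Albert, Chevallier, Laurent and Sacko. The rates follow from an asymptotic equivalent of the minimax risk, which holds for general pairs of Fourier ellipsoids, uniformly in $\alpha$. For bounded $\alpha$, we also find the price of not knowing the smoothness vector of the density. Without interaction, the effective sample size $N$ is generically divided by $(\log N)^q$, where $q\in\{0,\ldots,d\}$ is an explicit function of the two anisotropies. With two rounds there is no loss.
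\end{abstract}

\section{Introduction}

This paper concerns density estimation under local differential privacy when the regularity of the density and that of the discriminators both vary with the direction. We start with the setting and with what is known.

\paragraph{Density estimation with adversarial losses.}
Let $X_1,\ldots,X_n$ be independent with density $f$ on $[0,1)^d$, viewed as a torus. The error of an estimator $\tilde f$ is measured through a class $\cG$ of discriminators:
$$
d_{\cG}(\tilde f,f)=\sup_{g\in\cG}\int(\tilde f-f)g .
$$
The $L_2$ distance, negative Sobolev norms and maximum mean discrepancies are of this form. Without privacy, minimax rates for Sobolev discriminators are studied in \cite{Singh,Liang}. For the $L_2$ loss over ellipsoids, the exact asymptotic risk goes back to \cite{Pinsker,EP}.

\paragraph{Local differential privacy.}
Individual $i$ holds $X_i$, and the individuals write a bounded number of messages on a public board. The author of a message is determined by the earlier messages. Its law depends only on these messages and on the observation of its author. Public randomness is allowed, and all spaces are standard Borel. Let $Q(\cdot\mid x)$ be the law of the whole transcript $Z$ given $(X_1,\ldots,X_n)=x$. The mechanism is \emph{$\alpha$-locally differentially private} ($\alpha$-LDP) if
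\begin{equation}\label{eq:ldp}
Q(\cdot\mid x)\leq e^\alpha Q(\cdot\mid x')\quad\text{whenever $x$ and $x'$ differ in one coordinate.}
\end{equation}
We write $\cQ_\alpha$ for this class of \emph{fully interactive} mechanisms. It contains the sequential mechanisms of \cite{DJW,ACLS}. It also contains the \emph{non-interactive} ones, in which each individual releases one message $Z_i$ drawn from $X_i$ alone.

\paragraph{Minimax rates under privacy constraints.}
The minimax risk over a class $\cF$ of densities is
$$
\rho_n(\cF,\cG,\cQ_\alpha)=\inf_{Q\in\cQ_\alpha}\inf_{\tilde f}\sup_{f\in\cF}\E\, d_\cG(\tilde f,f).
$$
For $L_p$ losses in dimension one, its order is studied in \cite{DJW,BDKS}. Albert, Challevier, Laurent and Sacko \cite{ACLS} consider isotropic Sobolev balls, with smoothness $\beta$ for $\cF$ and $\delta$ for $\cG$. For bounded $\alpha$ they obtain the rate $(n\alpha^2)^{-(\beta+\delta)/(2\beta+2d)}$ if $\delta<d$ and $(n\alpha^2)^{-1/2}$ if $\delta>d$, with lower bounds for integer smoothness. They leave a logarithmic gap at $\delta=d$. It was recently closed by Liu, Chang and Hu \cite{LCH}, who prove the rate $\log(n\alpha^2)/\sqrt{n\alpha^2}$ for $\alpha\leq1$, under full interaction.

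For smoothness vectors $\mb=(\beta_m)$ and $\md=(\delta_m)$, the upper bounds of \cite{ACLS} require that $\beta_m/\delta_m$ be independent of $m$, and that all the differences $\delta_m-d$ have the same sign. Optimality without the sign condition is stated there as an open question, and adaptation to $\mb$ is left for future work. On the latter problem, Cai, Chakraborty and Vuursteen \cite{CCV} show that in dimension one, for the $L_2$ loss, non-interactive adaptation divides the effective sample size by one logarithm.

\paragraph{Contributions.}
Throughout, we set
$$
\sigma=\sinh^2(\alpha/2),\qquad N=n\sigma,\qquad n_*=\min(n,N).
$$
Thus $N\asymp n\alpha^2$ for bounded $\alpha$, and $N\asymp ne^\alpha$ for $\alpha\geq1$. Our main result, Theorem \ref{thm:rates}, states that for all $\mb\in(0,\infty)^d$ and $\md\in[0,\infty)^d$, uniformly in $\alpha>0$,
$$
\rho_n\asymp\Big(\frac{(\log n)^{\omega_2}}{n}\Big)^{\frac1{2+\kappa_2}}+\Big(\frac{(\log N)^{2\omega_1}}{N}\Big)^{\frac1{2+2\kappa_1}},
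\qquad
\kappa_p=\max_{0\leq v\leq1}\Big\{\sum_{m=1}^d\min\Big(\frac{1-v}{\beta_m},\frac v{\delta_m}\Big)-pv\Big\}.
$$
Here $\omega_p=0$ if the maximizer is unique, and $\omega_p=1$ otherwise. The conditions of proportionality, common sign, integer smoothness and bounded $\alpha$ are all removed.

We deduce these rates from a sharper statement. For general pairs of Fourier ellipsoids, Theorems \ref{thm:lower} and \ref{thm:upper} identify $\rho_n$ up to a factor $1+o(1)$, uniformly in $\alpha$, by one variational formula which covers both parametric and nonparametric regimes. We do not evaluate this formula in closed form. Earlier exact results under local privacy include \cite{YB19} for finite alphabets and \cite{Steinberger} for parametric models. Finally, Theorem \ref{thm:adapt} treats adaptation to $\mb$ for bounded $\alpha$.

\medskip
Section \ref{sect:ell} contains the results over general ellipsoids. Section \ref{sect:aniso} gives the minimax and adaptive rates over anisotropic Sobolev balls. The theorems are proved in Section \ref{sect:proofs}, and three auxiliary lemmas in Appendix \ref{sect:app}. The letters $c$ and $C$ denote positive constants which may change at each occurrence. They may depend on $d$ and on the classes, but not on $n$ or $\alpha$, and the same holds for the constants implicit in $\asymp$. When we assume $\alpha\leq A$, they may depend on $A$.

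\section{Results over Fourier ellipsoids}\label{sect:ell}

\subsection{Fourier basis and ellipsoids}

The functions $\varphi_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$, $k\in\Z^d$, form a real orthonormal basis of $L_2([0,1)^d)$ and are bounded by $\sqrt2$. For a real function $h$, let $\theta_k(h)=\int h\varphi_k$ and $\fc_k(h)=\int h(x)e^{-2\pi\ii k\cdot x}dx$. Then
\begin{equation}\label{eq:pair}
\theta_k(h)^2+\theta_{-k}(h)^2=2|\fc_k(h)|^2 .
\end{equation}
Write $|k|=\max_m|k_m|$. We fix $R>0$ and two positive sequences $(a_k)$ and $(b_k)$ which are \emph{even}, that is, invariant under $k\mapsto-k$. We only assume that, for some $s,a_*,b_*>0$,
\begin{equation}\label{eq:weights}
a_k\geq a_*|k|^s\qquad\text{and}\qquad b_k\geq b_* .
\end{equation}
The densities and the discriminators are
$$
\cF=\Big\{f\in L_2\text{ density}\ ;\ \sum_{k\neq0}a_k^2\theta_k(f)^2\leq R^2\Big\},\qquad
\cG=\Big\{g\in L_2\ ;\ \sum_kb_k^2\theta_k(g)^2\leq1\Big\}.
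$$
Let $w_k=1/b_k$, and let $W$ be the operator which multiplies the $k$-th coefficient by $w_k$. Then $d_\cG(\tilde f,f)=\|W(\tilde f-f)\|$, where $\|\cdot\|$ denotes the $L_2$ or Euclidean norm. From now on, frequencies $k$ are nonzero.

\subsection{Lower bound over ellipsoids}

Let $\cH_\alpha$ be the set of densities $h$ with $\operatorname{ess\,sup}h\leq e^\alpha\operatorname{ess\,inf}h$. We define the set of \emph{information spectra} as the convex hull
$$
\cI_\alpha=\operatorname{conv}\big\{(|\fc_k(h)|^2)_{k\neq0}\ ;\ h\in\cH_\alpha\big\}.
$$
The set $\cH_\alpha$ is convex, closed and bounded in $L_2$, hence weakly compact. The restriction of $\cI_\alpha$ to finitely many frequencies is therefore compact.

\begin{lemma}\label{lm:spectra}
Let $\alpha>0$.
\begin{enumerate}
\item[(a)] Every $\iota\in\cI_\alpha$ satisfies $\iota_k\leq1$ and $\sum_k\iota_k\leq\sigma$.
\item[(b)] For every finitely supported even probability vector $(p_k)$, some $\iota\in\cI_\alpha$ satisfies $\iota_k\geq\frac25\min(1,\sigma)\,p_k$ for all $k$.
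\item[(c)] For all real $J_1,\ldots,J_d\geq1$, some $\iota\in\cI_\alpha$ satisfies $\iota_k\geq c\min(1,\sigma/\prod_mJ_m)$ whenever $|k_m|\leq J_m$ for all $m$. Here $c$ depends only on $d$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sect:proofspectra}. Part (a) is a version of the trace bounds for the Fisher information in \cite{YB19,BCO}, and part (c) uses the subset selection mechanism of \cite{Wang,YB18}.

Let $(g_k)$ be independent standard Gaussian variables. For $\mu>0$, the sequence $u_k(\mu)=(w_k-\mu a_k)_+$ has finite support. With the convention $0/0=0$, define
\begin{equation}\label{eq:r}
\Psi(\mu,\iota)=\E\Big(R^2\mu^2+\sum_k\frac{u_k(\mu)^2}{n\iota_k}\,g_k^2\Big)^{1/2},\qquad
r_{n,\alpha}=\inf_{\mu>0}\min_{\iota\in\cI_\alpha}\Psi(\mu,\iota).
\end{equation}
Any variable $D=v_0+\sum_kv_kg_k^2$ with nonnegative coefficients satisfies $\E D^2\leq3(\E D)^2$. By H\"older's inequality,
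\begin{equation}\label{eq:moments}
\tfrac13\E D\leq(\E\sqrt D)^2\leq\E D .
\end{equation}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:weights}. For every $\eta>0$ there is $n_0$, depending only on $\eta$, $d$, $R$, $(a_k)$ and $(b_k)$, such that for all $n$ and $\alpha>0$ with $n_*\geq n_0$,
$$
\rho_n(\cF,\cG,\cQ_\alpha)\geq(1-\eta)\,r_{n,\alpha}.
$$
\end{theorem}

The proof is given in Section \ref{sect:prooflower}. The prior is a variant of Pinsker's \cite{Pinsker}. The main point is that the likelihood of any transcript is log-concave in $f$. This allows us to compare each posterior with a Gaussian measure, without any limit theorem for the interactive mechanism.

\subsection{Optimal locally private estimator}

\subsubsection{Additive noise mechanism}

Fix $\mu>0$, and let $\iota$ minimize $\Psi(\mu,\cdot)$ over $\cI_\alpha$. There is a random density $H$, taking finitely many values in $\cH_\alpha$, such that $\iota_k=\E|\fc_k(H)|^2$. We use versions with $\sup H\leq e^\alpha\inf H$. Independently of the others, individual $i$ draws a copy $H_i$ of $H$, draws $\xi_i$ with density $H_i$, and releases
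$$
Z_i=(H_i,Y_i),\qquad Y_i=X_i+\xi_i \bmod 1 .
$$
Given $X_i=x$ and $H_i=h$, the variable $Y_i$ has density $h(\cdot-x)$. Since $H_i$ is independent of $X_i$, this non-interactive mechanism is $\alpha$-LDP.

\subsubsection{Private linear estimator}

We combine a deconvolution with Pinsker's filter:
\begin{equation}\label{eq:estim}
\hat f(x)=1+\frac1n\sum_{i=1}^n\sum_k\frac{(1-\mu a_kb_k)_+}{\iota_k}\,\overline{\fc_k(H_i)}\,e^{2\pi\ii k\cdot(x-Y_i)} .
\end{equation}

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, for all $n\geq1$, $\alpha>0$ and $\mu>0$,
$$
\sup_{f\in\cF}\E\,d_\cG(\hat f,f)\leq(1+Cn^{-1/6})\min_{\iota\in\cI_\alpha}\Psi(\mu,\iota).
$$
\end{theorem}

The proof is given in Section \ref{sect:proofupper}.

\begin{corollary}\label{cor:exact}
Under \eqref{eq:weights}, $\rho_n(\cF,\cG,\cQ_\alpha)/r_{n,\alpha}\to1$ as $n_*\to\infty$, uniformly in $\alpha>0$. The same holds if only non-interactive mechanisms are allowed. If $\alpha\leq A$ and $N$ is large, then
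$$
\rho_n(\cF,\cG,\cQ_\alpha)\asymp\inf_{\mu>0}\Big\{\mu+N^{-1/2}\sum_k(w_k-\mu a_k)_+\Big\}.
$$
\end{corollary}

The last assertion follows from \eqref{eq:moments}. Indeed, $\sum_ku_k^2/\iota_k\geq(\sum_ku_k)^2/\sigma$ by Lemma \ref{lm:spectra}(a), and Lemma \ref{lm:spectra}(b) with $p_k$ proportional to $u_k$ gives the converse up to a constant.

\section{Results over anisotropic Sobolev balls}\label{sect:aniso}

For $\mb\in(0,\infty)^d$ and $\md\in[0,\infty)^d$, let $\cF^{\mb}(R)$ and $\cG^{\md}$ be the ellipsoids with weights
$$
a_k=\max_m(1\vee|k_m|)^{\beta_m},\qquad b_k=\max_m(1\vee|k_m|)^{\delta_m}.
$$
The case $\md=0$ is the $L_2$ loss. These norms are equivalent to those of \cite{ACLS}. The densities in their ball of radius $R_0>\sqrt d$ form a set lying between $\cF^{\mb}(R')$ and $\cF^{\mb}(R'')$ for some $R',R''>0$. All results of this section thus apply to their classes as well.

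\subsection{Minimax rates}

For $v\in[0,1]$, with the convention $v/0=+\infty$ (also for $v=0$), put
$$
x_m(v)=\min\Big(\frac{1-v}{\beta_m},\frac v{\delta_m}\Big),\qquad \phi(v)=\sum_{m=1}^dx_m(v),\qquad v_m=\frac{\delta_m}{\beta_m+\delta_m}.
$$
The function $\phi$ is concave and piecewise affine, with breakpoints at the $v_m$. For $p\in\{1,2\}$, let $\kappa_p$ be the maximum of $\phi(v)-pv$. Let $\omega_p=0$ if it is attained at one point only, and $\omega_p=1$ otherwise.

\begin{theorem}\label{thm:rates}
Let $\mb\in(0,\infty)^d$, $\md\in[0,\infty)^d$ and $R>0$. For all $n$ and $\alpha>0$ such that $n_*\geq2$,
\begin{equation}\label{eq:rates}
\rho_n(\cF^{\mb}(R),\cG^{\md},\cQ_\alpha)\asymp
\Big(\frac{(\log n)^{\omega_2}}{n}\Big)^{\frac1{2+\kappa_2}}+\Big(\frac{(\log N)^{2\omega_1}}{N}\Big)^{\frac1{2+2\kappa_1}},
\end{equation}
with constants depending only on $d,\mb,\md,R$. The rate is attained without interaction. If $\alpha\leq A$, the first term is at most a constant times the second.
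\end{theorem}

The proof is given in Section \ref{sect:proofrates}. Suppose first that $\beta_m/\delta_m$ is constant, and let $\beta$ and $\delta$ be the harmonic means of $\mb$ and $\md$. Then $\phi(v)=d\min\{(1-v)/\beta,v/\delta\}$, and \eqref{eq:rates} reads
$$
\rho_n\asymp
\left\{\begin{array}{ll}n^{-\frac{\beta+\delta}{2\beta+d}}&\text{if }\delta<d/2\\ \sqrt{(\log n)/n}&\text{if }\delta=d/2\\ n^{-1/2}&\text{if }\delta>d/2\end{array}\right\}
+
\left\{\begin{array}{ll}N^{-\frac{\beta+\delta}{2\beta+2d}}&\text{if }\delta<d\\ (\log N)/\sqrt N&\text{if }\delta=d\\ N^{-1/2}&\text{if }\delta>d\end{array}\right\}.
$$
This answers the question of \cite{ACLS}: the positions of the individual $\delta_m$ relative to $d$ play no role. It also shows when privacy becomes free. For $\delta<d/2$, for instance, this happens exactly when $e^\alpha$ is at least of order $n^{d/(2\beta+d)}$.

For general anisotropies and bounded $\alpha$, the rate is $N^{-1/2}$ if $\sum_m1/\delta_m<1$, and $(\log N)/\sqrt N$ if $\sum_m1/\delta_m=1$. Otherwise $\kappa_1>0$. Harmonic means then no longer determine the exponent, and logarithms may appear far from the critical case. For example, $\mb=(1,1)$ and $\md=(1/4,1/2)$ give $\phi(v)-v=1$ on $[1/5,1/3]$, so the rate is $N^{-1/4}\sqrt{\log N}$.

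\subsection{Adaptive locally private estimators}\label{sect:adapt}

In this section $\alpha\leq A$ and $\md$ is known, while $\mb$ and $R$ are unknown. Let $v^*$ be the largest maximizer of $\phi(v)-v$. It is either $0$ or one of the $v_m$. Define
$$
\cA=\{m\ ;\ \delta_m=0\text{ or }v_m<v^*\},\qquad q=|\cA|+\one_{v^*>0}\in\{0,\ldots,d\}.
$$
We call $\mb$ \emph{generic} if $\omega_1=0$ and the nonzero $v_m$ are distinct. The slopes of $\phi(v)-v$ have the form $\sum_{m\notin S}1/\delta_m-\sum_{m\in S}1/\beta_m-1$. Hence, if $\sum_m1/\delta_m>1$, the generic vectors form a dense open set, on which $\cA$ and $q$ are locally constant.

Our non-interactive procedure works on the dyadic blocks
$$
\cJ_{\ml}=\{k\neq0\ ;\ 2^{\ell_m}\leq1\vee|k_m|<2^{\ell_m+1}\text{ for all }m\},\qquad d_{\ml}=|\cJ_{\ml}|\asymp2^{|\ml|_1},\qquad \ml\in\N^d,
$$
as in \cite{ACLS}, but it shares out the individuals instead of the privacy budget. Let $\Lambda=\frac12\log_2N$ and $\cL=\{\ml\in\N^d\,;\,|\ml|_1\leq\Lambda\}$. Let $\mathcal E$ be the finite family of subspaces of $\R^d$ defined by equations of the form $x_m=0$ or $\delta_mx_m=\delta_{m'}x_{m'}$. It contains $\{0\}$ and $\R^d$. Block $\ml\in\cL$ receives the share
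\begin{equation}\label{eq:shares}
\pi_{\ml}=c_0\sum_{E\in\mathcal E}\Lambda^{-\dim E}\big(1+\dist(\ml,E)\big)^{-d-1}.
\end{equation}
By comparison with an integral, we may choose $c_0>0$, depending only on $d$, so that $\sum_{\cL}\pi_{\ml}\leq1$ for $N\geq4$.

Assign $n_{\ml}=\lfloor n\pi_{\ml}/d_{\ml}\rfloor$ individuals to each $k\in\cJ_{\ml}$. As $\pi_{\ml}\geq c_0\Lambda^{-d}$ and $d_{\ml}\leq C\sqrt N$, we have $n_{\ml}\geq1$ for large $N$. An individual assigned to $k$ uses the $\alpha$-LDP randomized response
\begin{equation}\label{eq:rr}
Z_i=\pm\frac{\sqrt2}{\tanh(\alpha/2)}\quad\text{with probability}\quad\frac12\Big(1\pm\frac{\tanh(\alpha/2)\,\varphi_k(X_i)}{\sqrt2}\Big).
\end{equation}
Let $\tilde\theta_k$ be the mean of these responses, let $\tilde\theta_{[\ml]}=(\tilde\theta_k)_{k\in\cJ_{\ml}}$, and let $s_{\ml}^2=2/(n_{\ml}\tanh^2(\alpha/2))$. We apply block thresholding (see \cite{Cai99}):
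\begin{equation}\label{eq:thresh}
\check f=1+\sum_{\ml\in\cL}\one\big\{\|\tilde\theta_{[\ml]}\|^2>36\,d_{\ml}s_{\ml}^2\big\}\sum_{k\in\cJ_{\ml}}\tilde\theta_k\varphi_k .
\end{equation}

\begin{theorem}\label{thm:adapt}
Let $\md\in[0,\infty)^d$, $R>0$ and $\alpha\leq A$. Each of the following bounds holds for $N$ large enough.
\begin{enumerate}
\item[(i)] For every $\mb$, the non-interactive estimator \eqref{eq:thresh} satisfies
$$
\sup_{f\in\cF^{\mb}(R)}\E\,d_{\cG^{\md}}(\check f,f)\leq C\Big(\frac{(\log N)^{q+\omega_1}}N\Big)^{\frac1{2+2\kappa_1}}.
$$
\item[(ii)] Assume $\sum_m1/\delta_m>1$. Let $\mathcal U$ be any neighbourhood of a generic vector $\mb^0$, and let $q=q(\mb^0)$. There is $c>0$ such that every non-interactive $\alpha$-LDP mechanism and every estimator $\tilde f$ satisfy
$$
\sup_{\mb\in\mathcal U}\ \Big(\frac N{(\log N)^q}\Big)^{\frac1{2+2\kappa_1(\mb)}}\sup_{f\in\cF^{\mb}(R)}\E\,d_{\cG^{\md}}(\tilde f,f)\geq c .
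$$
\item[(iii)] There are a sequential $\alpha$-LDP mechanism with two rounds and an estimator, neither depending on $\mb$ or $R$, which attain the rate \eqref{eq:rates} for every $\mb$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sect:proofadapt}. If $\sum_m1/\delta_m\leq1$, then $q=\omega_1$, so $\check f$ attains the minimax rate. Otherwise, (i) cannot be improved on any open set of smoothness vectors. For the $L_2$ loss we have $q=d$, which agrees with \cite{CCV} when $d=1$. In the isotropic case with $0<\delta<d$ we have $q=1$. This is the adaptive rate of \cite{ACLS}, obtained here from a single release, whereas their procedure privatizes the data again for each candidate model. We do not treat adaptation for unbounded $\alpha$.

\section{Main proofs}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sect:prooflower}

We rely on the standard product structure of public transcripts, also used in \cite{LCH}. A proof is included in Section \ref{sect:prooffactor}.

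\begin{lemma}\label{lm:factor}
Let $Q\in\cQ_\alpha$, and let $P_0$ be the law of $Z$ when $f=1$. There are densities $h_{i,z}\in\cH_\alpha$ such that, for every $f$, the law of $Z$ has density $\prod_{i=1}^n\int h_{i,z}f$ with respect to $P_0$. If $Q$ is non-interactive, $h_{i,z}$ depends only on $z_i$.
\end{lemma}

Each transcript thus has a spectrum $\iota(z)\in\cI_\alpha$, given by $\iota_k(z)=\frac1n\sum_i|\fc_k(h_{i,z})|^2$. Let $\mathcal T_\varepsilon$ be the set of finitely supported even sequences $t_k\geq0$ with $\sum_ka_k^2t_k\leq R^2$ and $\max_ka_k^2t_k\leq\varepsilon$. Put
$$
\Phi(t,\iota)=\E\Big(\sum_k\frac{w_k^2t_k}{1+n\iota_kt_k}\,g_k^2\Big)^{1/2}.
$$

\begin{proposition}\label{prop:bayes}
Let $0<\eta\leq1/4$, and let $\varepsilon$ be small enough in terms of $\eta,d,s,a_*,R$ only. For every $t\in\mathcal T_\varepsilon$ there is a prior on $\cF\cap\{f\leq2\}$ with the following property. For all $n$, $\alpha$ and $Q\in\cQ_\alpha$, with probability at least $1-\eta$ under the marginal law of $Z$, the posterior risk of every estimator is at least $(1-\eta)^2\Phi(t,\iota(Z))$.
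\end{proposition}

\begin{proposition}\label{prop:saddle}
Let $0<\eta\leq1/4$ and $0<\varepsilon\leq\eta^4R^2/2$. If $n_*$ is large enough, uniformly in $\alpha$, some $t\in\mathcal T_\varepsilon$ satisfies $\Phi(t,\iota)\geq(1-5\eta)r_{n,\alpha}$ for all $\iota\in\cI_\alpha$.
\end{proposition}

Together they give $\rho_n\geq(1-\eta)^3(1-5\eta)r_{n,\alpha}$ for large $n_*$, which proves Theorem \ref{thm:lower}.

\subsubsection{Proof of Proposition \ref{prop:bayes}}

We use three published inequalities on finite-dimensional spaces.
\begin{itemize}
\item \emph{Hu} \cite{Hu}. If $\gamma$ is a centred Gaussian measure, $F_1,F_2\in L_2(\gamma)$ are convex and $F_1$ is even, then $\int F_1F_2\,d\gamma\geq\int F_1\,d\gamma\int F_2\,d\gamma$.
\item \emph{Brascamp--Lieb} \cite{BL}. If $\nu\propto e^{-U}$ with $\nabla^2U\succeq\diag(1/t_k)$, then $\Var_\nu(\zeta)\leq\int\sum_kt_k(\partial_k\zeta)^2d\nu$ for every Lipschitz function $\zeta$.
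\item \emph{Borell} \cite{Borell}. If $\nu$ is a log-concave probability measure, then $(\int\|x\|^2d\nu)^{1/2}\leq C\int\|x\|\,d\nu$, with $C$ universal.
\end{itemize}

\paragraph{The prior.}
Let $\cK$ be the support of $t$. For $\theta\in\R^{\cK}$, let $f_\theta=1+\sum_k\theta_k\varphi_k$, and define the norm
$$
\mathsf N(\theta)=\max\Big\{\frac{\|f_\theta-1\|_\infty}\eta,\ \frac1R\Big(\sum_ka_k^2\theta_k^2\Big)^{1/2}\Big\}.
$$
Set $K=\{\mathsf N\leq1\}$, $K'=\{\mathsf N\leq1-\eta/2\}$ and $\gamma=\mathcal N(0,(1-\eta)^2\diag(t_k))$. Our prior is $\gamma(\cdot\mid K)$. For $\theta\in K$ we have $f_\theta\in\cF$ and $|f_\theta-1|\leq\eta$. We claim that, as $\varepsilon\to0$, uniformly in $t\in\mathcal T_\varepsilon$,
\begin{equation}\label{eq:small}
\gamma(K')\to1\qquad\text{and}\qquad\lambda:=\sup\Big\{\mathsf N(\theta)\ ;\ \sum_k\theta_k^2/t_k\leq1\Big\}\to0 .
\end{equation}
Let $T_j$ be the sum of the $t_k$ over $2^j\leq|k|<2^{j+1}$. By \eqref{eq:weights}, $T_j\leq C4^{-sj}\min(R^2,\varepsilon2^{jd})$. By Bernstein's inequality, the supremum norm of a trigonometric polynomial of degree less than $2^{j+1}$ is at most twice its largest absolute value on a grid of $C2^{jd}$ points. The usual bound for Gaussian maxima then gives
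$$
\int\|f_\theta-1\|_\infty\,d\gamma\leq C\sum_{j\geq0}\sqrt{(j+1)T_j},
$$
and the bound on $T_j$ shows that this tends to $0$, by dominated convergence. Under $\gamma$, the sum $\sum_ka_k^2\theta_k^2$ has mean at most $(1-\eta)^2R^2$ and variance at most $2\varepsilon R^2$. Finally, $\lambda\leq\max\{(2\sum_jT_j)^{1/2}/\eta,\sqrt\varepsilon/R\}$. This proves \eqref{eq:small}.

\paragraph{Comparison with a Gaussian measure.}
Fix a transcript $z$, and let $y_i=(\theta_k(h_{i,z}))_{k\in\cK}$. The likelihood is $\prod_i(1+\langle y_i,\theta\rangle)$. Since $h_{i,z}$ is a density, $|\langle y_i,\theta\rangle|\leq\eta$ on $K$. Let $\chi(x)=\log(1+x)$ for $x\geq-\eta$, and extend $\chi$ to the left by its second-order Taylor polynomial at $-\eta$. Then $-(1-\eta)^{-2}\leq\chi''\leq0$. Define a probability measure on all of $\R^{\cK}$ by
$$
\nu_z(d\theta)=e^{-U(\theta)}d\theta\ \propto\ \exp\Big(\sum_i\chi(\langle y_i,\theta\rangle)\Big)\gamma(d\theta).
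$$
The posterior is $\nu_z(\cdot\mid K)$, and
$$
\diag(1/t_k)\preceq\nabla^2U\preceq(1-\eta)^{-2}P,\qquad\text{where}\quad P=\diag(1/t_k)+\sum_iy_iy_i^\top .
$$
Let $\theta^0\in\R^{\cK}$. The density of $\nu_z$ with respect to $\mathcal N(\theta^0,(1-\eta)^2P^{-1})$ is log-convex, hence convex. It is therefore an increasing limit of nonnegative convex Lipschitz functions. Hu's inequality, applied around $\theta^0$, and monotone convergence give
\begin{equation}\label{eq:spread}
\int\|W(\theta-\theta^0)\|\,d\nu_z\geq(1-\eta)\,\E\|WP^{-1/2}g\|=(1-\eta)\,\E\Big(\sum_kg_k^2/p_k\Big)^{1/2},
\end{equation}
where the $p_k$ are the eigenvalues of $W^{-1}PW^{-1}$.

The last expectation is a symmetric function of $p$. It is also convex, as the mean Euclidean norm of a vector whose entries $|g_k|p_k^{-1/2}$ are nonnegative and convex. By Birkhoff's theorem, it does not increase when a doubly stochastic matrix is applied to $p$. We may thus replace $p$ by the diagonal of $W^{-1}PW^{-1}$, and then average the entries $k$ and $-k$. By \eqref{eq:pair}, the resulting entries are $b_k^2(1/t_k+n\iota_k(z))$. So \eqref{eq:spread} is at least $(1-\eta)\Phi(t,\iota(z))$.

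\paragraph{Return to the posterior.}
The posterior probability of $K'$ has mean $\gamma(K'\mid K)$, which is at least $1-\eta/2$ for small $\varepsilon$. By Markov's inequality, $\nu_Z(K'\mid K)\geq1/2$ with probability at least $1-\eta$. Fix such a transcript $z$. The function $\zeta=\min\{1,2(1-\mathsf N)_+/\eta\}$ equals $1$ on $K'$ and $0$ outside $K$. By the Brascamp--Lieb inequality,
$$
\nu_z(K')\,\nu_z(K^c)\leq\Var_{\nu_z}(\zeta)\leq(2\lambda/\eta)^2\,\nu_z(K),
$$
so $\nu_z(K^c)\leq8\lambda^2/\eta^2$. The law of $W(\theta-\theta^0)$ under $\nu_z$ is log-concave. By the Cauchy--Schwarz and Borell inequalities, $K^c$ therefore carries at most a fraction $C\lambda/\eta$ of the integral in \eqref{eq:spread}. This fraction is at most $\eta$ for small $\varepsilon$, by \eqref{eq:small}. Hence
$$
\int\|W(\theta-\theta^0)\|\,\nu_z(d\theta\mid K)\geq(1-\eta)^2\Phi(t,\iota(z)).
$$
To conclude, take $\theta^0=(\theta_k(\tilde f))_{k\in\cK}$, for which $d_\cG(\tilde f,f_\theta)\geq\|W(\theta-\theta^0)\|$. \qed

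\subsubsection{Proof of Proposition \ref{prop:saddle}}

Write $r=r_{n,\alpha}$. Lemma \ref{lm:spectra}(a) gives $n\iota_k\leq n_*$. By \eqref{eq:moments}, for every $\mu_1>0$ we then have $3n_*r^2\geq\min\{n_*R^2\mu_1^2,\sum_ku_k(\mu_1)^2\}$. So $\liminf_{n_*\to\infty}3n_*r^2\geq\sum_kw_k^2\in(0,\infty]$. The sequence $(w_k)$ is bounded, and it tends to $0$ if this sum is finite. It follows that
\begin{equation}\label{eq:negl}
r\geq c\,n_*^{-1/2}\ \text{ for large }n_*,\qquad\text{and}\qquad \frac{w_k^2}{n_*r^2}\to0\ \text{ as }\min(|k|,n_*)\to\infty .
\end{equation}

Let $\mu_0=\eta r/R$ and $\cK=\{k\,;\,u_k(\mu_0)>0\}$. This set is finite, and it is nonempty since $r>R\mu_0$. We only consider $t\in\mathcal T_\varepsilon$ supported in $\cK$. The function $\Phi$ is continuous, concave in $t$ and convex in $\iota$. By the minimax theorem, it suffices to find, for each fixed $\iota\in\cI_\alpha$, such a $t$ with $\Phi(t,\iota)\geq(1-5\eta)r$.

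By Lemma \ref{lm:spectra}(b), some $\iota^0\in\cI_\alpha$ satisfies $n\iota_k^0\geq cn_*|k|^{-d-1}$ on $\cK$. For $\mu\geq\mu_0$ and $k\in\cK$, set
$$
I_k=n(\iota_k+\eta\iota^0_k),\qquad t_k(\mu)=\min\Big\{\frac\varepsilon{a_k^2},\ \frac{u_k(\mu)}{\mu a_kI_k}\Big\}.
$$
These functions of $\mu$ are continuous and vanish for large $\mu$. Let $\mu$ be the smallest number in $[\mu_0,\infty)$ with $\sum_ka_k^2t_k(\mu)\leq R^2$, and write $t=t(\mu)$ and $u=u(\mu)$. Then $t\in\mathcal T_\varepsilon$, and either $\mu=\mu_0$ or $\sum_ka_k^2t_k=R^2$.

Let $\cC=\{k\,;\,a_k^2t_k=\varepsilon\}$, so that $|\cC|\leq R^2/\varepsilon$. For $k\in\cC$,
$$
\varepsilon\leq\frac{a_kw_k}{\mu_0I_k}\leq\frac{Ca_kw_k|k|^{d+1}}{\eta^2\sqrt{n_*}} .
$$
Hence $\min_{k\in\cC}|k|\to\infty$ as $n_*\to\infty$, uniformly in $\alpha$ and $\iota$. By Lemma \ref{lm:spectra}(b), some $\iota^1\in\cI_\alpha$ satisfies $n\iota_k^1\geq\frac25n_*/|\cC|$ on $\cC$ (take $\iota^1=0$ if $\cC$ is empty). By \eqref{eq:negl}, for large $n_*$,
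\begin{equation}\label{eq:capped}
\sum_{k\in\cC}\frac{w_k^2}{\eta n\iota^1_k}\leq\eta^2r^2 .
\end{equation}
If $t_k>0$, then $w_k=\mu a_k+u_k$ and $1+I_kt_k\leq w_k/(\mu a_k)$. So for all $k\in\cK$,
\begin{equation}\label{eq:pinsker}
\frac{w_k^2t_k}{1+n\iota_kt_k}\geq\mu^2a_k^2t_k+\mu a_ku_kt_k\geq\mu^2a_k^2t_k+\frac{u_k^2}{I_k}\one_{k\notin\cC}.
\end{equation}
The spectrum $\iota'=(\iota+\eta\iota^0+\eta\iota^1)/(1+2\eta)$ belongs to $\cI_\alpha$. By \eqref{eq:capped}, \eqref{eq:pinsker} and the subadditivity of the square root,
$$
r\leq\Psi(\mu,\iota')\leq\sqrt{1+2\eta}\,\Big[\Phi(t,\iota)+\mu\,\E\Big(R^2-\sum_ka_k^2t_kg_k^2\Big)_+^{1/2}+\eta r\Big].
$$
If $\mu=\mu_0$, the middle term is at most $\eta r$. Otherwise, the variable in parentheses is centred with variance at most $2\varepsilon R^2$, so this term is at most $\mu(2\varepsilon R^2)^{1/4}\leq\eta R\mu$. In that case \eqref{eq:pinsker} and \eqref{eq:moments} also give $R\mu\leq\sqrt3\,\Phi(t,\iota)$. In both cases $r\leq\sqrt{1+2\eta}\,[(1+2\eta)\Phi(t,\iota)+2\eta r]$, and thus $\Phi(t,\iota)\geq(1-5\eta)r$. \qed

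\subsection{Proof of Theorem \ref{thm:upper}}\label{sect:proofupper}

Write $u_k=u_k(\mu)$, $\Psi=\Psi(\mu,\iota)$ and $\cK=\{k\,;\,u_k>0\}$. By Lemma \ref{lm:spectra}(b), $\Psi$ is finite, so $\iota_k>0$ on $\cK$. Consider the i.i.d.\ real functions
$$
T_i=\sum_{k\in\cK}\frac{u_k}{\iota_k}\,\overline{\fc_k(H_i)}\,e^{2\pi\ii k\cdot(\,\cdot\,-Y_i)}\ \in\ \operatorname{Span}(\varphi_k,\ k\in\cK).
$$
Since $\E[e^{-2\pi\ii k\cdot Y_i}\mid H_i]=\fc_k(f)\fc_k(H_i)$, we have $\E\,\fc_k(T_i)=u_k\fc_k(f)$. Therefore
$$
W(\hat f-f)=B+S,\qquad S=\frac1n\sum_i(T_i-\E T_i),\qquad\fc_k(B)=(u_k-w_k)\fc_k(f).
$$
As $0\leq w_k-u_k\leq\mu a_k$, the bias satisfies $\|B\|\leq R\mu$.

\paragraph{The summands are bounded.}
We use the optimality of $\iota$ as in the equivalence theorem of optimal design \cite{KW}. Let $D$ be the variable under the square root in \eqref{eq:r}, and let $\gamma_k=\E[g_k^2D^{-1/2}]$. For $h\in\cH_\alpha$, the derivative of $\Psi(\mu,\cdot)$ at $\iota$ in the direction $(|\fc_k(h)|^2-\iota_k)_k$ is nonnegative. This gives
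$$
\sum_{k\in\cK}\gamma_k\frac{u_k^2|\fc_k(h)|^2}{n\iota_k^2}\leq\sum_{k\in\cK}\gamma_k\frac{u_k^2}{n\iota_k}\leq\E\sqrt D=\Psi .
$$
Jensen's inequality for the probability measure $g_k^2\,d\mathbb P$ and \eqref{eq:moments} give
$$
\gamma_k\geq(\E[g_k^2D])^{-1/2}\geq(3\E D)^{-1/2}\geq1/(3\Psi).
$$
Taking $h=H_i$, we obtain $\|T_i\|^2\leq3n\Psi^2$.

\paragraph{Gaussian approximation.}
For $\tau>0$, the function $x\mapsto(\|B+x\|^2+\tau^2)^{1/2}$ is within $\tau$ of $\|B+x\|$, and its third derivative along any unit vector is bounded by $3/\tau^2$. Following Lindeberg's method, replace the summands of $S$ one at a time by independent centred Gaussian vectors with the same covariance. The norms of both kinds of summands have third moment at most $C\Psi^3n^{-3/2}$. If $G$ denotes the Gaussian sum, Taylor's formula gives
$$
\E\|B+S\|\leq\E\|B+G\|+\tau+\frac{C\Psi^3}{\tau^2\sqrt n}.
$$
We take $\tau=\Psi n^{-1/6}$. It remains to show that $\E\|B+G\|\leq\Psi$.

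\paragraph{Reduction to the uniform density.}
For a positive semidefinite matrix $M$ indexed by $\cK$, let $\Xi(M)=\E(R^2\mu^2+\langle g,Mg\rangle/n)^{1/2}$. This function is concave, nondecreasing and invariant under orthogonal conjugation. Let $M_f=\E_f[T_1\otimes T_1]$, so that the covariance of $G$ is at most $M_f/n$. By the symmetry of $G$ and the parallelogram identity,
$$
\E\|B+G\|\leq\E(\|B\|^2+\|G\|^2)^{1/2}\leq\Xi(M_f).
$$
Translating $f$ by $y$ translates $T_1$ by $y$, which is an orthogonal map. Moreover $\int M_{f(\cdot-y)}\,dy=M_1$. By concavity,
$$
\Xi(M_f)=\int\Xi(M_{f(\cdot-y)})\,dy\leq\Xi(M_1).
$$
When $f=1$, the variable $Y_1$ is uniform and independent of $H_1$. Hence $M_1=\diag(u_k^2/\iota_k)$ in the basis $(\varphi_k)$, by \eqref{eq:pair}, and $\Xi(M_1)=\Psi$. \qed

\subsection{Proof of Theorem \ref{thm:rates}}\label{sect:proofrates}

For a finite set $\cK$ of frequencies, let $\Gamma(\cK)=\min_{\iota\in\cI_\alpha}(\sum_{k\in\cK}w_k^2/\iota_k)^{1/2}$. Mixing the optimal spectra of sets $\cK^j$ with weights proportional to $\Gamma(\cK^j)$ shows that
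\begin{equation}\label{eq:subadd}
\Gamma\Big(\bigcup_j\cK^j\Big)\leq\sum_j\Gamma(\cK^j).
\end{equation}
For integers $L\geq1$ and $0\leq\ell\leq L$, put
$$
\cK_L=\{k\,;\,a_kb_k\leq2^L\},\qquad J_m(\ell)=2^{Lx_m(\ell/L)},\qquad V_\ell=\prod_mJ_m(\ell),\qquad S_p=\sum_{\ell=0}^L2^{-p\ell}V_\ell .
$$
We have $V_\ell=2^{L\phi(\ell/L)}$. Since $\phi$ is concave and piecewise affine, the terms of $S_p$ decrease geometrically away from the maximizers. So $S_p\asymp2^{\kappa_pL}L^{\omega_p}$. The main step is to prove that, uniformly in $L$ and $\alpha$,
\begin{equation}\label{eq:Gamma}
\Gamma(\cK_L)\asymp\sqrt{S_2}+S_1/\sqrt\sigma .
\end{equation}

\paragraph{Lower bound in \eqref{eq:Gamma}.}
The box
$$
B_\ell=\{k\,;\,|k_m|\leq J_m(\ell)\text{ for all }m\}=\{k\,;\,b_k\leq2^\ell,\ a_k\leq2^{L-\ell}\}
$$
lies in $\cK_L$ and has at least $cV_\ell$ elements. As $\sum_\ell2^{-p\ell}\one_{k\in B_\ell}\leq2w_k^p$, we get $\sum_{\cK_L}w_k^p\geq cS_p$. By Lemma \ref{lm:spectra}(a) and the Cauchy--Schwarz inequality, $\Gamma(\cK_L)^2$ is at least $\sum_{\cK_L}w_k^2$ and at least $(\sum_{\cK_L}w_k)^2/\sigma$.

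\paragraph{Upper bound in \eqref{eq:Gamma}.}
The shells $D_\ell=\{k\in\cK_L\,;\,2^\ell\leq b_k<2^{\ell+1}\}$, $0\leq\ell\leq L$, cover $\cK_L$. On $D_\ell$ we have $|k_m|\leq CJ_m(\ell)$ for all $m$. By Lemma \ref{lm:spectra}(c),
$$
\Gamma(D_\ell)\leq C2^{-\ell}\big(\sqrt{V_\ell}+V_\ell/\sqrt\sigma\big).
$$
Let $\mathcal D$ be the set of $\ell$ such that $\ell/L$ maximizes $\phi(v)-2v$ and $V_\ell\leq\sigma$. Over the $\ell$ for which $\ell/L$ is not a maximizer, the sum of $2^{-\ell}\sqrt{V_\ell}$ is at most $C2^{\kappa_2L/2}$, by geometric decay. If $V_\ell>\sigma$, then $\sqrt{V_\ell}\leq V_\ell/\sqrt\sigma$. Hence $\sum_{\ell\notin\mathcal D}\Gamma(D_\ell)\leq C(\sqrt{S_2}+S_1/\sqrt\sigma)$.

Treating the remaining shells separately would lose a factor $\sqrt L$ when $\omega_2=1$, so we group them. At the maximizers $V_\ell=2^{\kappa_2L+2\ell}$. Thus $\mathcal D$, if nonempty, is an interval of integers, of cardinality at most $CL^{\omega_2}$. Let $\ell^*$ be its largest element, and let $\varrho=1+2/\sum_m\beta_m^{-1}$. Split $\mathcal D$ into $\{\ell^*\}$ and the groups
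$$
\mathcal D_j=\{\ell\in\mathcal D\,;\,\varrho^j\leq\ell^*-\ell<\varrho^{j+1}\},\qquad j\geq0 .
$$
Let $\ell'$ be the largest element of a nonempty group $\mathcal D_j$. For $\ell\in\mathcal D_j$ we have $\ell'-\ell\leq(\varrho-1)\varrho^j$ and $J_m(\ell)\leq2^{(\ell'-\ell)/\beta_m}J_m(\ell')$. So all shells of this group lie in one box, of volume at most
$$
C2^{2\varrho^j}V_{\ell'}\leq C2^{2(\ell^*-\ell')}V_{\ell'}=CV_{\ell^*}\leq C\sigma .
$$
By Lemma \ref{lm:spectra}(c), some spectrum is bounded below by a constant on this box. Therefore
$$
\Gamma\Big(\bigcup_{\ell\in\mathcal D_j}D_\ell\Big)^2\leq C\sum_{\ell\in\mathcal D_j}4^{-\ell}V_\ell\leq C\varrho^j2^{\kappa_2L},
$$
and likewise $\Gamma(D_{\ell^*})^2\leq C2^{\kappa_2L}$. Nonempty groups have $\varrho^j\leq|\mathcal D|$. The square roots of these bounds thus sum to at most $C(|\mathcal D|2^{\kappa_2L})^{1/2}\leq C\sqrt{S_2}$. With \eqref{eq:subadd}, this proves \eqref{eq:Gamma}.

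\paragraph{Conclusion.}
We have $u_k(2^{-L})\leq w_k\one_{k\in\cK_L}$. Conversely, $u_k(\mu)\geq\frac12w_k\one_{k\in\cK_L}$ for $2^{-L-2}<\mu\leq2^{-L-1}$, and $\Psi(\mu,\iota)\geq R/4$ for $\mu>1/4$. By \eqref{eq:moments} and \eqref{eq:Gamma}, for $n_*\geq2$,
$$
r_{n,\alpha}\asymp\inf_{L\geq1}\Big\{2^{-L}+\Big(\frac{2^{\kappa_2L}L^{\omega_2}}n\Big)^{1/2}+\frac{2^{\kappa_1L}L^{\omega_1}}{\sqrt N}\Big\}.
$$
The last two terms are nondecreasing in $L$. Balancing each of them with $2^{-L}$, and taking the smaller of the two values of $L$, gives the right-hand side of \eqref{eq:rates}. If $\alpha\leq A$, the third term dominates the second up to a constant, because $S_2\leq S_1^2$.

Theorem \ref{thm:upper} now yields the upper bound, and Theorem \ref{thm:lower} yields the lower bound when $n_*$ exceeds some integer $n_0$. For $2\leq n_*<n_0$, use $\rho_n\geq\rho_{n_0n}$, and note that replacing $n$ by $n_0n$ changes the right-hand side of \eqref{eq:rates} by a bounded factor. \qed

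\subsection{Proof of Theorem \ref{thm:adapt}}\label{sect:proofadapt}

For $x\in\R_+^d$, let $\tau(x)=\max_m\delta_mx_m$ and $F(x)=|x|_1-\tau(x)$. On the block $\cJ_{\ml}$ we have $w_k\asymp w_{\ml}:=2^{-\tau(\ml)}$ and $a_k\asymp2^{\max_m\beta_m\ell_m}$. In particular $w_{\ml}d_{\ml}\asymp2^{F(\ml)}$. Write $\Theta_{\ml}=\sum_{k\in\cJ_{\ml}}\theta_k(f)^2$, $x(v)=(x_m(v))_m$, and
$$
\cP=\{x\in\R_+^d\,;\,\max_m\beta_mx_m+\tau(x)\leq1\},\qquad\cM=\{x(v)\,;\,\phi(v)-v=\kappa_1\}.
$$
If $x\in\cP$ and $v=\tau(x)$, then $x\leq x(v)$ coordinatewise, so $F(x)=\phi(v)-v-|x(v)-x|_1$. Since $x(\cdot)$ is Lipschitz and $\phi$ is concave and piecewise affine,
\begin{equation}\label{eq:sharp}
F(x)\leq\kappa_1-c\dist(x,\cM)\qquad\text{for all }x\in\cP .
\end{equation}
In particular $|x|_1\leq1+\kappa_1$ on $\cP$. So for real $L$ with $1\leq L\leq\Lambda/(1+\kappa_1)$, the set $\cS_L=\N^d\cap L\cP$ lies in $\cL$. The set $L\cM$ is a point if $\omega_1=0$, and a curve of length at most $CL$ otherwise. By \eqref{eq:sharp} and the homogeneity of $F$, for $p\in\{1,2\}$,
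\begin{equation}\label{eq:sums}
\sum_{\ml\in\cS_L}(w_{\ml}d_{\ml})^p\big(1+\dist(\ml,L\cM)\big)^{d+1}\leq C2^{p\kappa_1L}L^{\omega_1}.
\end{equation}
On the blocks outside $\cS_L$ we have $w_{\ml}\leq2^{-L}a_k$. So, for $f\in\cF^{\mb}(R)$,
\begin{equation}\label{eq:bias}
\sum_{\ml\notin\cS_L}w_{\ml}^2\Theta_{\ml}\leq R^24^{-L}.
\end{equation}
Finally, define $E\in\mathcal E$ as follows. If $v^*=0$, let $E=\{x\,;\,x_m=0\text{ for }m\notin\cA\}$. If $v^*>0$, let $E=\{x\,;\,\delta_mx_m=\delta_{m'}x_{m'}\text{ for }m,m'\notin\cA\}$. Then $\dim E=q$. Also $\cM\subset E$, because $x_m(v)=v/\delta_m$ for $m\notin\cA$ and $v\leq v^*$.

\subsubsection{Non-interactive upper bound}

By Hoeffding's lemma, the errors $\tilde\theta_k-\theta_k(f)$, $k\in\cJ_{\ml}$, satisfy the assumption of the next lemma with $\varsigma^2=s_{\ml}^2\leq Cd_{\ml}/(N\pi_{\ml})$. The lemma is proved in Section \ref{sect:proofthresh}.

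\begin{lemma}\label{lm:thresh}
Let $\tilde\theta=\theta+\xi\in\R^D$, where the $\xi_k$ are independent and $\E e^{x\xi_k}\leq e^{x^2\varsigma^2/2}$ for all real $x$. Then
$$
\E\big\|\tilde\theta\,\one\{\|\tilde\theta\|^2>36D\varsigma^2\}-\theta\big\|^2\leq81\min(\|\theta\|^2,D\varsigma^2)+72\,\varsigma^2e^{-D/2}.
$$
\end{lemma}

Summing over the blocks and using \eqref{eq:bias}, we obtain
$$
\E\,d_{\cG^{\md}}(\check f,f)^2\leq C4^{-L}+\frac CN\sum_{\ml\in\cS_L}\frac{(w_{\ml}d_{\ml})^2}{\pi_{\ml}}+\frac CN\sum_{\ml\in\cL}\frac{d_{\ml}\,e^{-d_{\ml}/2}}{\pi_{\ml}} .
$$
The last sum is bounded, thanks to the term of \eqref{eq:shares} indexed by $\{0\}$. Since $L\cM\subset E$, we have $1/\pi_{\ml}\leq C\Lambda^q(1+\dist(\ml,L\cM))^{d+1}$. By \eqref{eq:sums}, the squared risk is at most $C4^{-L}+C4^{\kappa_1L}\Lambda^{q+\omega_1}/N$. The choice $2^{-L}=((\log N)^{q+\omega_1}/N)^{1/(2+2\kappa_1)}$ is admissible for large $N$, and proves (i).

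\subsubsection{Non-interactive lower bound}

As in \cite{CCV}, the idea is that one information budget must serve many regularities. We show that there are at least $c(\log N)^q$ blocks to serve.

\paragraph{A $q$-dimensional family of smoothness vectors.}
Let $v^*$, $\cA$, $E$, $x(\cdot)$ and $\kappa_1$ refer to $\mb^0$. Put $y^0=x(v^*)/(2+2\kappa_1)\in E$ and $\cA'=\{m\,;\,v_m\leq v^*\}$. By genericity, $\cA'=\cA$ if $v^*=0$. Otherwise $\cA'=\cA\cup\{m_0\}$, where $v_{m_0}=v^*$. This description of the maximizer, with the same $\cA$ and $m_0$, persists for $\mb$ near $\mb^0$.

For $y$ in a small neighbourhood $\mathcal Y$ of $y^0$ in $E$, set $\varrho(y)=\frac12-F(y)$ and
$$
\beta_m(y)=\frac{\varrho(y)-\tau(y)}{y_m}\quad(m\in\cA'),\qquad\beta_m(y)=\beta^0_m\quad(m\notin\cA').
$$
We have $\varrho(y^0)=1/(2+2\kappa_1)$ and $\tau(y^0)=v^*\varrho(y^0)$, hence $\mb(y^0)=\mb^0$. Moreover $\beta^0_mx_m(v^*)<1-v^*$ for $m\notin\cA'$, and $\delta_mx_m(v^*)<v^*$ for $m\in\cA$ when $v^*>0$. By continuity, if $\mathcal Y$ is small enough, every $y\in\mathcal Y$ satisfies $y\geq0$, $|y|_1\geq c$, $\mb(y)\in\mathcal U$, and
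$$
\max_m\beta_m(y)y_m=\varrho(y)-\tau(y),\qquad\delta_my_m=\tau(y)\ \text{ for }m\notin\cA .
$$
The maximizer associated with $\mb(y)$ is $0$ or $\delta_{m_0}/(\beta_{m_0}(y)+\delta_{m_0})$. In both cases it equals $\tau(y)/\varrho(y)$, and the corresponding point $x(\cdot)$ is $y/\varrho(y)$. Therefore $\kappa_1(\mb(y))=F(y)/\varrho(y)$, that is,
\begin{equation}\label{eq:exponent}
\varrho(y)=\frac1{2+2\kappa_1(\mb(y))}.
\end{equation}

\paragraph{A block with little information.}
Let $M=N/(\log N)^q$ and $\bar\iota_k=\E_{P_0}\iota_k(Z)$. As $y$ ranges over $\mathcal Y$, the index $\ml=(\lfloor y_m\log_2M\rfloor)_m$ takes at least $c(\log N)^q$ values. Since $\sum_kn\bar\iota_k\leq N$, the block $\cJ$ of some $y\in\mathcal Y$ satisfies $\sum_{k\in\cJ}n\bar\iota_k\leq CM$. Fix this $y$ and take $\mb=\mb(y)$. On $\cJ$, uniformly in $y$,
$$
|\cJ|\asymp M^{|y|_1},\qquad w_k\asymp M^{-\tau(y)},\qquad a_k\asymp M^{\varrho(y)-\tau(y)} .
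$$
Let $t_k=\bar t\,\one_{k\in\cJ}$, where $\bar t=cM^{2\tau(y)-2\varrho(y)}/|\cJ|$ with $c$ small. For every fixed $\varepsilon$, we have $t\in\mathcal T_\varepsilon$ for large $N$. Apply Proposition \ref{prop:bayes} with $\eta=1/4$.

The prior is supported by densities bounded by $2$, so the marginal law of each $Z_i$ is at most twice its law under $P_0$. As $h_{i,Z}$ depends only on $Z_i$, this gives $\E\,\iota_k(Z)\leq2\bar\iota_k$. By Markov's inequality, with probability at least $3/4$,
$$
\frac{\bar t}{|\cJ|}\sum_{k\in\cJ}n\iota_k(Z)\leq CM^{1+2\tau(y)-2\varrho(y)-2|y|_1}=C .
$$
On this event, \eqref{eq:moments} and Jensen's inequality give $\Phi(t,\iota(Z))^2\geq cM^{-2\tau(y)}|\cJ|\,\bar t\geq cM^{-2\varrho(y)}$. So with probability at least $1/2$, the posterior risk is at least $cM^{-\varrho(y)}$. By \eqref{eq:exponent}, this proves (ii).

\subsubsection{Two rounds of interaction}

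If $\sum_m1/\delta_m\leq1$, then (i) suffices. Assume the contrary, so that $\kappa_1>0$ for every $\mb$. As in \cite{Steinberger}, a first group of individuals is used to tune the mechanism of the others. Here it estimates the energies $\Theta_{\ml}$ by a bilinear statistic, in the spirit of \cite{BRS}.

\paragraph{First round.}
Run \eqref{eq:rr} on two disjoint groups of at most $n/4$ individuals, with $\lfloor n/(4|\cL|d_{\ml})\rfloor$ individuals per frequency of $\cJ_{\ml}$, $\ml\in\cL$. This gives independent estimators $\tilde\theta=\theta+\xi$ and $\tilde\theta'=\theta+\xi'$. Their errors are independent and sub-Gaussian, with variance proxy $s_{\ml}^2\leq Cd_{\ml}\Lambda^d/N$. Let $\hat\Theta_{\ml}=\langle\tilde\theta_{[\ml]},\tilde\theta'_{[\ml]}\rangle$. Apply Hoeffding's inequality to $\langle\theta_{[\ml]},\xi_{[\ml]}+\xi'_{[\ml]}\rangle$, and Bernstein's inequality for sub-exponential variables to $\langle\xi_{[\ml]},\xi'_{[\ml]}\rangle$. With probability at least $1-CN^{-2}$, for all $\ml\in\cL$,
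$$
|\hat\Theta_{\ml}-\Theta_{\ml}|\leq Cs_{\ml}\sqrt{\Theta_{\ml}\Lambda}+Cs_{\ml}^2\sqrt{d_{\ml}}\,\Lambda\leq\tfrac12\Theta_{\ml}+\varepsilon_{\ml},\qquad\varepsilon_{\ml}=C_0\,d_{\ml}^{3/2}\Lambda^{d+1}/N,
$$
where $C_0$ depends only on $A$ and $d$. On this event, $\tilde\Theta_{\ml}=(\hat\Theta_{\ml}-\varepsilon_{\ml})_+$ satisfies
\begin{equation}\label{eq:pilot}
\tilde\Theta_{\ml}\leq\tfrac32\Theta_{\ml}\qquad\text{and}\qquad\Theta_{\ml}\leq2\tilde\Theta_{\ml}+4\varepsilon_{\ml}.
\end{equation}
For $\cS\subset\cL$, let $\Sigma(\cS)=\sum_{\ml\in\cS}w_{\ml}d_{\ml}$. Select a set $\hat\cS$ minimizing
$$
\Crit(\cS)=\sum_{\ml\in\cL\setminus\cS}w_{\ml}^2\tilde\Theta_{\ml}+\Sigma(\cS)^2/N .
$$

\paragraph{Second round.}
Run \eqref{eq:rr} with $\lceil nw_{\ml}/(4\Sigma(\hat\cS))\rceil$ new individuals per frequency of $\cJ_{\ml}$, $\ml\in\hat\cS$. Since $\sum_{\cL}d_{\ml}\leq C\Lambda^d\sqrt N$, this requires at most $n/2$ individuals for large $N$. Each individual answers at most once, so the mechanism is $\alpha$-LDP. Estimate the selected coefficients by the mean responses, the constant coefficient by $1$, and the others by $0$. Given the first round, the squared risk is at most
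\begin{equation}\label{eq:cond}
\sum_{\ml\notin\hat\cS}w_{\ml}^2\Theta_{\ml}+C\,\Sigma(\hat\cS)^2/N .
\end{equation}
This never exceeds $C\Lambda^{2d}$, so the event where \eqref{eq:pilot} fails contributes at most $C/N$.

Let $2^{-L}=((\log N)^{2\omega_1}/N)^{1/(2+2\kappa_1)}$. By \eqref{eq:sums}, $\Sigma(\cS_L)\leq C\sqrt N2^{-L}$. When \eqref{eq:pilot} holds, \eqref{eq:bias} therefore gives $\Crit(\hat\cS)\leq\Crit(\cS_L)\leq C4^{-L}$. We split the sum in \eqref{eq:cond} according to whether $\ml\in\cS_L$, and use $w_{\ml}\leq1$. This bounds \eqref{eq:cond} by
$$
R^24^{-L}+C\Crit(\hat\cS)+4\sum_{\ml\in\cS_L}w_{\ml}^2\varepsilon_{\ml}
\leq C4^{-L}+\frac{C\Lambda^{d+1}\Sigma(\cS_L)^{3/2}}N
\leq C4^{-L}\Big(1+\frac{\Lambda^{d+1}}{(\sqrt N2^{-L})^{1/2}}\Big).
$$
Since $\kappa_1>0$, the quantity $\sqrt N2^{-L}$ grows at least like a power of $N$. The squared risk is thus at most $C4^{-L}$, which proves (iii). \qed

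\appendix
\section{Complementary proofs}\label{sect:app}

\subsection{Proof of Lemma \ref{lm:spectra}}\label{sect:proofspectra}

(a) Let $h\in\cH_\alpha$ have essential infimum $h_0$. Clearly $|\fc_k(h)|\leq1$. Integrating the inequality $(e^\alpha h_0-h)(h-h_0)\geq0$ gives
$$
\sum_{k\neq0}|\fc_k(h)|^2=\int h^2-1\leq(e^\alpha h_0-1)(1-h_0)\leq\frac{(e^\alpha-1)^2}{4e^\alpha}=\sigma .
$$
Both bounds pass to the convex hull.

(b) The density $1+\tanh(\alpha/2)\operatorname{sign}\cos(2\pi k\cdot x)$ belongs to $\cH_\alpha$, and its Fourier coefficients at $\pm k$ equal $\frac2\pi\tanh(\alpha/2)$. Mixing the spectra of these densities with weights $p_k$ gives $\iota_k\geq8\pi^{-2}\tanh^2(\alpha/2)p_k$. It remains to note that $\tanh^2(\alpha/2)=\sigma/(1+\sigma)\geq\frac12\min(1,\sigma)$.

(c) Cut the $m$-th side of the torus into $M_m=2\lceil J_m\rceil$ equal parts, which gives $M=\prod_mM_m$ cells. Let $\Omega$ be the union of $j=\lceil M/(e^\alpha+1)\rceil\leq M/2$ cells drawn uniformly without replacement. Set
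$$
y=(e^\alpha-1)\frac jM\geq\tanh(\alpha/2),\qquad h=\frac{1+(e^\alpha-1)\one_\Omega}{1+y}\in\cH_\alpha .
$$
Let $k\neq0$ satisfy $|k_m|\leq M_m/2$ for all $m$. The $k$-th Fourier coefficients of the indicators of the $M$ cells sum to zero, and they have a common modulus $\varrho\geq(2/\pi)^d/M$. Hence $\E|\fc_k(\one_\Omega)|^2=\varrho^2j(M-j)/(M-1)\geq\varrho^2j/2$, and
$$
\E|\fc_k(h)|^2\geq\frac{(2/\pi)^{2d}}{2j}\Big(\frac y{1+y}\Big)^2\geq c\tanh^2(\alpha/2)\min\Big(1,\frac{e^\alpha+1}M\Big)\geq c\min\Big(1,\frac\sigma M\Big).
$$
The last step uses $e^\alpha+1\geq\cosh^2(\alpha/2)$. Finally, $M\leq4^d\prod_mJ_m$. \qed

\subsection{Proof of Lemma \ref{lm:factor}}\label{sect:prooffactor}

By \eqref{eq:ldp}, each $Q(\cdot\mid x)$ has a density with respect to $Q(\cdot\mid0,\ldots,0)$. By the chain rule, this density is the product of the conditional densities of the messages. These can be chosen jointly measurable because the spaces are standard Borel. Grouping the messages by author, the density takes the form $\prod_iq_i(z,x_i)$, with $q_i(z,0)=1$. In particular, $q_i(\cdot,x_i)$ is the density of $Q(\cdot\mid0,\ldots,x_i,\ldots,0)$.

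For all $x_i,x_i'$, \eqref{eq:ldp} gives $q_i(z,x_i)\leq e^\alpha q_i(z,x'_i)$ for almost every $z$. By Fubini's theorem, $h_{i,z}=q_i(z,\cdot)/\int q_i(z,x)dx$ belongs to $\cH_\alpha$ for almost every $z$. We set $h_{i,z}=1$ elsewhere. Integrating the product against $\prod_if(x_i)$ and against $1$ gives the stated likelihood ratio. Without interaction, $q_i$ involves only $z_i$. \qed

\subsection{Proof of Lemma \ref{lm:thresh}}\label{sect:proofthresh}

By scaling, assume $\varsigma=1$. The error is $\|\xi\|$ if the block is kept, and $\|\theta\|\leq6\sqrt D+\|\xi\|$ otherwise. On the event $\|\xi\|^2\leq9D$, the squared error is thus at most $81D$. If moreover $\|\theta\|^2\leq9D$, the block is discarded and the squared error is $\|\theta\|^2$. This event therefore contributes at most $81\min(\|\theta\|^2,D)$.

On the complementary event, the squared error is at most $9\|\xi\|^2\leq72\,e^{\|\xi\|^2/4-9D/8}$. Averaging the sub-Gaussian bound over $x\sim\mathcal N(0,1/2)$ gives $\E e^{\xi_k^2/4}\leq\sqrt2$. So this event contributes at most $72\cdot2^{D/2}e^{-9D/8}\leq72e^{-D/2}$. \qed

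\end{document}
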